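\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title[Hadamard powers of rank two matrices]{Hadamard powers of real and complex positive matrices of rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hadamard powers of $[1+x_ix_j]$ with no condition on the signs of its entries. For even $n$ and arbitrary distinct real numbers $x_1,\ldots,x_n,$ we find all $r>0$ for which $[\,|1+x_ix_j|^r\,]$ is positive semidefinite. For odd $n$ we find all such $r$ outside the interval $(n-3,n-2),$ and show that those inside it can form a set with $(n-1)/2$ or more components. We also prove that for any $n$ distinct points of the unit disc, or of the right half-plane, $[(1+z_i\bar z_j)^r]$ is positive semidefinite exactly when $r$ is an integer or $r\ge n-2.$
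\end{abstract}

\maketitle

\section{Introduction}

Let $A=[a_{ij}]$ be an $n\times n$ positive semidefinite matrix and let $r>0.$ When $r$ is an integer, the Hadamard power $A^{\circ r}=[a_{ij}^r]$ is positive semidefinite by the Schur product theorem. For matrices with nonnegative entries, FitzGerald and Horn \cite{fh} proved that this remains so for all real $r\ge n-2,$ and that it can fail for each smaller $r$ that is not an integer. For real entries of either sign one works with
\[
|A|_\circ^{\circ r}=\big[\,|a_{ij}|^r\,\big]\qquad\text{and}\qquad \big[\sgn(a_{ij})\,|a_{ij}|^r\,\big].
\]
Hiai \cite{h} proved that both are positive semidefinite when $r\ge n-2.$ The smaller exponents that work for every $A$ were found by Bhatia and Elsner \cite{be} and by Guillot, Khare and Rajaratnam \cite{gkr}.

Less is known about the exponents that work for a given matrix. The basic example is
\begin{equation}\label{eqX}
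X=[1+x_ix_j],
\end{equation}
where $x_1,\ldots,x_n$ are distinct real numbers. Up to a diagonal congruence, this is the general real positive semidefinite matrix of rank two with pairwise independent columns. Jain \cite{j} proved that for positive $x_i$ the matrix $X^{\circ r}$ is positive semidefinite only if $r$ is an integer or $r\ge n-2.$ In \cite{j2} she weakened the hypothesis to $1+x_ix_j>0$ for all $i,j,$ and Khare \cite{kh} gave a version for total positivity under the same sign condition. For entries of both signs, the earlier results known to us concern the Toeplitz matrix
\[
C=\big[\cos((i-j)\pi/n)\big].
\]
If $r$ is not an even integer, then $|C|_\circ^{\circ r}$ is positive semidefinite exactly when $r>n-2$ for even $n$ \cite{be}, and exactly when $r>n-3$ for odd $n$ \cite{j}. The signed powers of $C$ appear in \cite{gkr}.

Our first theorem needs no hypothesis on the signs. We call $X$ {\it balanced} if $DXD$ has nonnegative entries for some diagonal matrix $D$ with diagonal entries $\pm1.$

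\begin{thm}\label{thm1}
Let $n\ge3,$ let $x_1,\ldots,x_n$ be any distinct real numbers, let $X$ be given by \eqref{eqX}, and let $r>0.$
\begin{itemize}
\item[$(i)$] If $X$ is balanced, then $|X|_\circ^{\circ r}$ is positive semidefinite if and only if $r$ is an integer or $r\ge n-2.$
\item[$(ii)$] If $X$ is not balanced and $n$ is even, then $|X|_\circ^{\circ r}$ is positive semidefinite if and only if $r$ is an even integer or $r\ge n-2.$
\item[$(iii)$] If $X$ is not balanced and $n$ is odd, then the criterion in $(ii)$ holds for every $r$ outside the interval $(n-3,n-2).$
\end{itemize}
The same statements, with the words even and odd interchanged, hold for the matrix $[\sgn(1+x_ix_j)\,|1+x_ix_j|^r].$
\end{thm}

Thus the conclusion of Bhatia and Elsner does not depend on the equal spacing of the angles in $C.$ For odd $n,$ no unbalanced $X$ admits an exponent that $C$ does not, and $C$ shows that the interval in $(iii)$ cannot be shortened.

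One might expect each $X$ to have a single threshold in this interval. The next theorem shows that this is false. Disconnected sets of nonintegral exponents were first found by Baslingker and Dan \cite{bd}, whose examples are diagonal perturbations of $X$ and $C$ and have higher rank.

\begin{thm}\label{thm2}
Let $n=2m+1\ge3,$ and let $S(X)$ be the set of all $r$ in $(n-3,n-2)$ for which $|X|_\circ^{\circ r}$ is positive semidefinite.
\begin{itemize}
\item[$(i)$] A number $r$ in $(n-3,n-2)$ belongs to $S(X)$ if and only if $\det|X|_\circ^{\circ r}\ge0.$
\item[$(ii)$] If $X$ is balanced, then $S(X)$ is empty. Otherwise it contains $(n-2-\varepsilon,n-2)$ for some $\varepsilon>0.$
\item[$(iii)$] Let $m\ge2,$ let $r_1,\ldots,r_{m-1}$ be distinct points of $(n-3,n-2),$ and let $R$ be a compact subset of this interval containing none of them. Then there is an $X$ such that $S(X)$ contains a neighbourhood of each $r_i$ and is disjoint from $R.$ In particular, there is an $X$ for which $S(X)$ has at least $m$ components of positive length.
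\end{itemize}
\end{thm}

Our last theorem extends the theorem of Jain to complex points. Complex powers are always taken with the principal branch.

\begin{thm}\label{thm3}
Let $\Omega$ be the open unit disc, the open right half-plane, or any other open disc or half-plane such that $1+z\bar w\ne0$ for all $z,w$ in $\Omega.$ Let $z_1,\ldots,z_n$ be distinct points of $\Omega,$ $n\ge2,$ and let $r>0.$ Then $[(1+z_i\bar z_j)^r]$ is positive semidefinite if and only if $r$ is an integer or $r\ge n-2.$
\end{thm}

For $n\ge3$ the conclusion fails for every open disc or half-plane that violates this condition; see Remark \ref{remsharp}. All three theorems are about positivity. We do not determine the inertia for all $r,$ which is done in \cite{j,j2} for matrices with positive entries.

Sections 2, 3 and 4 contain the proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}, respectively. As in \cite{bj,j}, we begin by counting zeros of sums of powers. In those papers a sum of $n$ terms has at most $n-1$ zeros, so that the matrices are nonsingular. Our real sums can have more zeros. To make up for this we use the action of $SL_2(\mathbb R)$ on the points, and a deformation argument for copositive matrices.

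\section{Proof of Theorem \ref{thm1}}

For a real number $r$ and an integer $k,$ let
\[
\phi_{r,k}(s)=(\sgn s)^k|s|^r,\qquad K_{r,k}(t)=\phi_{r,k}(\cos t),
\]
with $\phi_{r,k}(0)=0$ when $r>0.$ Only the parity of $k$ matters. We have $\phi_{r,k}'=r\phi_{r-1,k-1}$ away from $0.$ The function $K_{r,k}$ is even, satisfies $K_{r,k}(t+\pi)=(-1)^kK_{r,k}(t),$ and is of class $C^1$ when $r>1.$

A {\it configuration} is a tuple $\theta=(\theta_1,\ldots,\theta_n)$ with $\theta_1<\cdots<\theta_n<\theta_1+\pi.$ We extend it by $\theta_{j+n}=\theta_j+\pi,$ call the numbers $\theta_{j+1}-\theta_j$ its {\it gaps}, and write $\theta^{(l)}$ for the configuration with $\theta_l$ deleted. Put
\[
M_{r,k}(\theta)=\big[K_{r,k}(\theta_i-\theta_j)\big]_{i,j=1}^n.
\]
If $x_j=\tan\theta_j,$ the two matrices in Theorem \ref{thm1} are congruent to $M_{r,0}(\theta)$ and $M_{r,1}(\theta).$ A {\it rotation}, which adds a constant to all the angles, does not change $M_{r,k}(\theta).$ The {\it shift} to $(\theta_2,\ldots,\theta_{n+1})$ conjugates it by a signed permutation matrix.

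The matrix $X$ is balanced when the signs of the vectors $\pm(\cos\theta_j,\sin\theta_j)$ can be chosen so that they all lie in a closed right angle. This happens exactly when some gap is at least $\pi/2,$ and we then call $\theta$ balanced. Suppose that $n\ge4,$ that $\theta$ is unbalanced, and that every $\theta^{(l)}$ is balanced. Then each of the $n$ sums of two consecutive gaps is at least $\pi/2,$ and these sums add up to $2\pi.$ Hence
\begin{equation}\label{eqexc}
n=4\quad\text{and}\quad\theta_3-\theta_1=\theta_4-\theta_2=\pi/2.
\end{equation}

We shall use the following result from Section 2 of \cite{j}: if $n\ge3$ and $x_1,\ldots,x_n$ are distinct positive numbers, then
\begin{equation}\label{eqJ}
\det\big[(1+x_ix_j)^r\big]<0\qquad\text{for } n-3<r<n-2.
\end{equation}
The first lemma follows from the induction of FitzGerald and Horn \cite{fh}; compare \cite{h,j2}.

\begin{lem}\label{lempd}
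Let $\theta$ be a configuration of $n\ge2$ points.
\begin{itemize}
\item[$(i)$] If $r>n-2,$ then $M_{r,k}(\theta)$ is positive definite for every $k.$
\item[$(ii)$] If $n\ge3$ and $\theta$ is unbalanced, then $M_{n-2,n-1}(\theta)$ is positive definite.
\end{itemize}
\end{lem}

\begin{proof}
Rotate so that $\theta_l=0,$ and put $a_j=\cos\theta_j,$ $b_j=\sin\theta_j.$ Then $b_j\ne0$ for $j\ne l.$ For $r>1,$ the Schur complement of the $(l,l)$ entry of $M_{r,k}(\theta)$ is
\begin{equation}\label{eqFH}
r\int_0^1\big[\,b_ib_j\,\phi_{r-1,k-1}(a_ia_j+sb_ib_j)\,\big]_{i,j\ne l}\,ds.
\end{equation}
For $s>0$ the integrand is congruent to the matrix $M_{r-1,k-1}$ of the $n-1$ distinct lines spanned by the vectors $(a_j,\sqrt s\,b_j).$ Since $(i)$ is clear for $n=2,$ it follows for all $n.$

We turn to $(ii).$ Let $A=[a_{ij}]=[\cos(\theta_i-\theta_j)].$ If $n=3,$ then $a_{12},a_{23}>0>a_{13}$ and $\det A=0.$ So $\det M_{1,0}(\theta)=-4a_{12}a_{23}a_{13}>0,$ and the smaller principal minors are positive too. Let $n\ge4.$ If some $\theta^{(l)}$ is unbalanced, then the integrand in \eqref{eqFH} is positive definite for $s$ near $1,$ by induction. It is positive semidefinite for all $s,$ by $(i)$ and continuity in $r.$ There remains the case \eqref{eqexc}. Here $M_{2,1}(\theta)$ is permutation similar to
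\[
\begin{bmatrix}I&G\\G^T&I\end{bmatrix},\qquad
G=\begin{bmatrix}\cos^2\alpha&-\sin^2\alpha\\ \sin^2\alpha&\cos^2\alpha\end{bmatrix},\qquad \alpha=\theta_2-\theta_1,
\]
and $\|G\|^2=\cos^4\alpha+\sin^4\alpha<1.$
\end{proof}

To a real vector $c$ we associate the function
\begin{equation}\label{eqf}
f(t)=\sum_{j=1}^nc_jK_{r,k}(t-\theta_j).
\end{equation}
The equation $M_{r,k}(\theta)c=0$ says that $f$ vanishes at every $\theta_j.$ The points $\theta_j+\pi/2$ modulo $\pi$ with $c_j\ne0$ are the {\it knots} of $f.$ The following operation removes one term. It is a trigonometric form of the differentiation used in \cite{bj,j}. Let
\begin{equation}\label{eqT}
T_lf(t)=r\sum_{j\ne l}c_j\sin(\theta_j-\theta_l)\,K_{r-1,k-1}(t-\theta_j).
\end{equation}
Away from the knots, $T_lf(t)=\cos(t-\theta_l)f'(t)+r\sin(t-\theta_l)f(t).$ Hence
\begin{equation}\label{eqder}
\frac{d}{dt}\,\frac{f(t)}{\cos^r(t-\theta_l)}=\frac{T_lf(t)}{\cos^{r+1}(t-\theta_l)}\qquad\text{for }|t-\theta_l|<\pi/2.
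\end{equation}
If $r>1,$ both formulas hold at the knots as well.

\begin{lem}\label{lemrolle}
Suppose that $f$ has $N$ distinct zeros in $J=[\theta_l-\pi/2,\theta_l+\pi/2).$
\begin{itemize}
\item[$(i)$] If $r>1,$ and $d$ of these zeros are interior points of $J$ at which $f'=0,$ then $T_lf$ has at least $N+d-1$ distinct zeros in $J.$
\item[$(ii)$] If $0<r<1,$ then at least $N-1$ points of $J$ are zeros or knots of $T_lf.$ If $k$ is odd, then at least $N-1$ are zeros.
\end{itemize}
\end{lem}

\begin{proof}
At the left endpoint of $J,$ \eqref{eqT} gives $T_lf=-rf.$ So a zero of $f$ there is a zero of $T_lf,$ as are the $d$ zeros in $(i).$ Strictly between any two interior zeros, the continuous function $f(t)/\cos^r(t-\theta_l)$ has a local extremum. By \eqref{eqder} this point is a zero of $T_lf$ or, when $r<1,$ possibly a knot. If $r<1$ and $k$ is odd, then $T_lf$ has the same infinite limit on the two sides of a knot, and so there is no extremum at a knot.
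\end{proof}

For $r>1,$ let $Z(f)$ be the number of zeros of $f$ modulo $\pi,$ where a zero at which $f'=0$ is counted twice.

\begin{prop}\label{propzeros}
Let $r>1$ and let $f$ be given by \eqref{eqf}, with all $c_j\ne0.$
\begin{itemize}
\item[$(i)$] If $k=n$ and $n-3<r<n-2,$ then $Z(f)\le n.$
\item[$(ii)$] If $k=n-1$ and $n-3<r<n-2,$ then $Z(f)\le n+1.$
\item[$(iii)$] If $k=n$ and $n-4<r<n-3,$ then $Z(f)\le n+2.$
\end{itemize}
\end{prop}

\begin{proof}
In each case $n\ge4.$ Let $b$ be the asserted bound, and suppose that $Z(f)>b.$ Select zeros whose count is exactly $b+1,$ counting a double zero once if need be. At most $(n+3)/2<n$ of them are counted twice, so for some $l$ the knot $\theta_l+\pi/2$ is not one of those. By Lemma \ref{lemrolle}, $T_lf$ has $b$ distinct zeros modulo $\pi.$ Go on removing terms until the exponent $\rho$ lies in $(-1,0),$ and call the resulting function $g.$ Each of these further steps loses at most one point.

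In $(i)$ and $(ii)$ there are $n-2$ steps in all, and $g$ has two terms, say those of $\theta_1$ and $\theta_2.$ The quotient $\cos(t-\theta_1)/\cos(t-\theta_2)$ takes each real value once modulo $\pi.$ In $(i)$ the equation $g=0$ fixes its absolute value. So $g$ has at most two zeros, whereas the lemma gives three. In $(ii)$ the equation fixes its value. So $g$ has two knots and at most one zero, whereas the lemma gives four such points.

In $(iii)$ there are $n-3$ steps, and we obtain six points that are zeros or knots of $g.$ There are three knots, so it suffices to show that $g$ has at most two zeros. Take a zero of $g.$ It lies between two consecutive knots. Let the third knot belong to $\theta_l,$ divide $g$ by $\pm\cos^\rho(t-\theta_l),$ and use a suitable affine function $s$ of $\tan(t-\theta_l)$ as the variable. The equation $g=0$ becomes
\[
h(s):=\alpha\,\phi_{\rho,1}(s)+\beta\,\phi_{\rho,1}(s-1)=\lambda,\qquad\alpha>0,\quad\beta\ne0,
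\]
and it has a solution in $(0,1).$ If $\beta>0,$ then $h$ is strictly decreasing on each of $(-\infty,0),$ $(0,1)$ and $(1,\infty).$ It is negative on the first and positive on the last, so there are at most two solutions. If $\beta<0,$ then $h$ is strictly convex and greater than $\alpha+|\beta|$ on $(0,1),$ and it is less than $\alpha+|\beta|$ outside $[0,1].$ Again there are at most two solutions.
\end{proof}

We shall apply these bounds as follows. Let $r>1$ and $M_{r,k}(\theta)c=0,$ and put $\gamma_j=c_jf'(\theta_j).$ Since $K_{r,k}'$ is odd,
\begin{equation}\label{eqgamma}
\frac{\partial}{\partial\theta_j}\,c^TM_{r,k}(\theta)c=2\gamma_j
\qquad\text{and}\qquad\sum_{j=1}^n\gamma_j=0.
\end{equation}
Suppose also that the $c_j$ are nonzero and alternate in sign. If $\gamma_j\gamma_{j+1}<0,$ then $f'$ has the same sign at the zeros $\theta_j$ and $\theta_{j+1}.$ Thus
\begin{equation}\label{eqextra}
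\gamma_j\gamma_{j+1}<0\quad\Longrightarrow\quad f\text{ has a zero in }(\theta_j,\theta_{j+1}).
\end{equation}
When $k=n,$ this holds for $j=n$ too, with $\gamma_{n+1}=\gamma_1.$

Next we need some information about minors that are not principal. Let $\alpha_1,\ldots,\alpha_m$ be distinct modulo $\pi,$ and let $\beta$ be a configuration of $m$ points. Define
\[
D_r(\alpha;\beta)=\det\big[K_{r,m-1}(\alpha_i-\beta_j)\big],\qquad
E_r(\alpha;\beta)=\frac{D_r(\alpha;\beta)}{\prod_{i<j}\sin(\alpha_j-\alpha_i)}.
\]
The function $E_r$ is $\pi$-periodic in each $\alpha_i,$ and is unchanged by a shift of $\beta.$ Part $(i)$ below is a periodic analogue of the total positivity of truncated powers of the cosine; see \cite{s,kh}. Part $(ii)$ says that for the next interval of exponents the inequality still holds on average.

\begin{lem}\label{lemminors}
\begin{itemize}
\item[$(i)$] If $m\ge2$ and $r>m-2,$ then $E_r(\alpha;\beta)\ge0.$
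\item[$(ii)$] If $m\ge4$ and $m-3<r<m-2,$ then
\[
\int_0^\pi E_r(\alpha_1,\ldots,\alpha_{m-1},t;\beta)\,dt\ge0.
\]
\end{itemize}
\end{lem}

\begin{proof}
Both expressions are continuous in $\beta.$ In $(ii)$ this follows by bounded convergence, as $K_{r,m-1}$ is Lipschitz. So it suffices to prove the inequalities for almost every $\beta.$ In this form we prove both for all $m\ge2,$ by induction. After a rotation and shifts, we may assume that $\alpha_1=0$ and $-\pi/2<\beta_1<\cdots<\beta_m<\pi/2.$

Let $m=2,$ and put $\eta_j=\tan\beta_j$ and $\psi=\phi_{r,1}.$ For $0<t<\pi,$
\[
E_r(0,t;\beta)=(\cos\beta_1\cos\beta_2)^r\,\sin^{r-1}t\;\big(\psi(\cot t+\eta_2)-\psi(\cot t+\eta_1)\big).
\]
This is positive if $r>0.$ Let $-1<r<0.$ We drop the constant factor, substitute $\tau=\cot t$ and integrate by parts. The integral over $(0,\pi)$ becomes
\begin{align*}
&\int_{\mathbb R}\big(\psi(\tau+\eta_2)-\psi(\tau+\eta_1)\big)(1+\tau^2)^{-(r+1)/2}\,d\tau\\
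&\qquad=(r+1)\int_{\eta_1}^{\eta_2}\!\int_{\mathbb R}\psi(\tau+\eta)\,\tau\,(1+\tau^2)^{-(r+3)/2}\,d\tau\,d\eta\\
&\qquad=(r+1)\int_{\eta_1}^{\eta_2}\!\int_0^\pi\psi(\cos t+\eta\sin t)\cos t\,dt\,d\eta.
\end{align*}
If $\eta=\tan y$ with $|y|<\pi/2,$ the last inner integral is
\[
\cos^{-r}y\int_0^\pi K_{r,1}(t-y)\cos t\,dt=\cos^{1-r}y\int_{-\pi/2}^{\pi/2}\cos^{r+1}t\,dt>0.
\]

Now let $m\ge3,$ so that $r>0.$ Divide the $j$th column of the determinant by $\cos^r\beta_j.$ The first row then consists of ones. Subtract from each column the preceding one, expand along the first row, and write the differences as integrals by means of \eqref{eqder}. This gives
\begin{equation}\label{eqrec}
E_r(\alpha;\beta)=r^{m-1}\int E_{r-1}(\alpha_2,\ldots,\alpha_m;y)\,
\frac{\prod_{j=1}^m\cos^r\beta_j}{\prod_{j=1}^{m-1}\cos^{r+1}y_j}\,dy,
\end{equation}
where the integral is over $\beta_j<y_j<\beta_{j+1},$ $1\le j\le m-1.$ The weight is positive and bounded there, and $(i)$ follows.

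Part $(ii)$ follows on integrating \eqref{eqrec} with respect to $\alpha_m,$ once we know that Fubini's theorem applies. The function $K=K_{r-1,m-2}$ is locally integrable, and the $L^1$ norm of $K(\cdot+h)-K$ over a period is $O(|h|^\delta)$ for some $\delta>0.$ When $\alpha_m$ is close to another $\alpha_i,$ we subtract one of the corresponding rows from the other, and find that $\int|E_{r-1}|\,dy=O(|\alpha_m-\alpha_i|^{\delta-1}).$ This is integrable in $\alpha_m.$
\end{proof}

\begin{lem}\label{lemsign}
Let $\theta$ be a configuration of $m\ge4$ points, and let $m-3<r<m-2.$ Suppose that $M_{r,m-1}(\theta)c=0$ and $(-1)^{m-j}c_j>0$ for all $j.$ Then the function $f$ associated with $c$ is positive on $(\theta_m,\theta_1+\pi).$
\end{lem}

\begin{proof}
By Proposition \ref{propzeros}$(ii),$ $Z(f)\le m+1.$ So at most one $\gamma_j$ is zero, and by \eqref{eqgamma} the $\gamma_j$ take both signs. In view of \eqref{eqextra}, there is a point $z$ in $(\theta_1,\theta_m)$ that is either a zero of $f$ different from the $\theta_j,$ or a point $\theta_j$ at which $f'=0.$ The bound on $Z(f)$ is now attained. Hence the continuous extension of
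\[
h(t)=f(t)\Big/\prod_{j=1}^m\sin(t-\theta_j)
\]
has no zero in $(z,z+\pi).$ This interval contains $(\theta_m,\theta_1+\pi),$ where the product of sines is positive. The function $h(t)\sin(t-z)$ is $\pi$-periodic, and so it is enough to prove that its integral over a period is nonnegative. Since $\sin(t-z)$ is a combination of $\sin(t-\theta_1)$ and $\sin(t-\theta_m)$ with positive coefficients, we need only show that
\begin{equation}\label{eqmean}
\int_0^\pi h(t)\sin(t-\theta_l)\,dt\ge0\qquad\text{for each }l.
\end{equation}

By Lemma \ref{lempd}, $d_l=\det M_{r,m-1}(\theta^{(l)})>0.$ So the functions of the form \eqref{eqf} that vanish on $\theta^{(l)}$ form a space of dimension one. It contains $f$ and the function $t\mapsto D_r(\theta^{(l)},t;\theta).$ The $l$th coefficient of the latter is $(-1)^{m-l}d_l,$ which has the sign of $c_l.$ Therefore $h(t)\sin(t-\theta_l)$ is a positive multiple of $E_r(\theta^{(l)},t;\theta),$ and \eqref{eqmean} follows from Lemma \ref{lemminors}$(ii).$
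\end{proof}

A real symmetric matrix $B$ is {\it copositive} if $q^TBq\ge0$ on the simplex $\Sigma=\{q:q_j\ge0,\ \sum q_j=1\},$ and {\it strictly copositive} if $q^TBq>0$ on $\Sigma.$ For a configuration of $n$ points, put
\[
B_r(\theta)=\big[(-1)^{i+j}K_{r,n}(\theta_i-\theta_j)\big].
\]
A shift of $\theta$ permutes the rows and columns of $B_r(\theta)$ cyclically, with no change of signs. If $B_r(\theta)$ is not copositive, then $M_{r,n}(\theta)$ is not positive semidefinite.

\begin{prop}\label{propupper}
Let $n\ge4.$ Suppose that $n-3<r<n-2,$ or that $r=n-3$ and $\theta$ is unbalanced. Then $\det M_{r,n}(\theta)<0,$ and $B_r(\theta)$ is not copositive.
\end{prop}

\begin{proof}
Write $M=M_{r,n}(\theta)$ and $B=B_r(\theta).$ The entries of the adjugate $\adj B$ are the minors $D_r(\theta^{(i)};\theta^{(j)}).$ By Lemma \ref{lemminors}$(i)$ and continuity, they are nonnegative for $r\ge n-3.$ Let $\mathbf 1$ be the vector of ones and let $q=(\adj B)\mathbf 1.$ If $\det M<0,$ then
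\[
q^TBq=(\det M)\;\mathbf 1^T(\adj B)\mathbf 1<0.
\]
So it suffices to prove the assertion about the determinant.

Let $n-3<r<n-2,$ and suppose that $Mc=0$ with $c\ne0.$ By Lemma \ref{lempd} the proper principal submatrices of $M$ are positive definite. So $M$ has rank $n-1,$ and no $c_j$ is zero. Since $\adj B$ has nonnegative entries, the $c_j$ alternate in sign. By Proposition \ref{propzeros}$(i)$ and \eqref{eqextra}, the $\gamma_j$ are nonzero and have the same sign. This contradicts \eqref{eqgamma}. Thus $\det M$ does not vanish on the convex set of all configurations, and by \eqref{eqJ} it is negative.

Now let $r=n-3$ and let $\theta$ be unbalanced. We use induction on $n.$ If $n=4,$ then after shifts we have $\theta_3-\theta_1\le\pi/2$ and $\theta_4-\theta_2\le\pi/2.$ So $M$ is obtained from the rank two matrix $[\cos(\theta_i-\theta_j)]$ by adding $\varepsilon=-2\cos(\theta_4-\theta_1)>0$ to the entries $(1,4)$ and $(4,1).$ Hence $\det M=-\varepsilon^2\sin^2(\theta_3-\theta_2)<0.$

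Let $n\ge5.$ By continuity in $r,$ $\det M_{n-3,n}\le0$ at every configuration. Suppose that it vanishes at $\theta.$ By \eqref{eqexc} some $\theta^{(l)}$ is unbalanced, and so $M$ has rank $n-1$ by Lemma \ref{lempd}$(ii).$ Let $c$ span its kernel, and let $f$ be the associated function.

We claim that no $c_j$ is zero. If $c_j=0,$ then $\theta^{(j)}$ is balanced, again by Lemma \ref{lempd}$(ii).$ After rotating and changing the angles by multiples of $\pi,$ we have $|\theta_i|\le\pi/4$ for $i\ne j.$ With $x_i=\tan\theta_i$ we can write
\[
f(t)=\sum_{i\ne j}b_i\,\phi_{r,n}(\cos t+x_i\sin t).
\]
The equations $f(\theta_i)=0$ for $i\ne j$ give $\sum_{p=0}^r\binom rp\big(\sum_ib_ix_i^p\big)^2=0.$ So, up to a nonzero factor, the $b_i$ are the weights of the divided difference at the $r+2$ points $x_i.$ Now $\phi_{r,n}(s)=2\max(s,0)^r-s^r.$ The divided difference of $x\mapsto\max(x-\xi,0)^r$ at $r+2$ distinct points is positive whenever $\xi$ lies strictly between the smallest and the largest of them; this is the positivity of B-splines \cite{cs}. Since $f(\theta_j)=0,$ the numbers $\cos\theta_j+x_i\sin\theta_j,$ $i\ne j,$ cannot take both signs. But then $\theta$ is balanced. This proves the claim.

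The $C^1$ function $\det M_{n-3,n}$ has a maximum at $\theta,$ and $\adj M$ is a nonzero multiple of $cc^T.$ By \eqref{eqgamma}, every $\gamma_j$ is zero. Thus $f$ and $f',$ and therefore $T_lf,$ vanish at every $\theta_j.$ By \eqref{eqT}, the matrix $M_{n-4,n-1}(\theta^{(l)})$ is singular. This contradicts the induction hypothesis.
\end{proof}

\begin{prop}\label{proplower}
Let $n\ge5$ and $n-4<r<n-3.$ Then $B_r(\theta)$ is not copositive for any configuration $\theta$ of $n$ points.
\end{prop}

\begin{proof}
Suppose that $B_{r_0}(\theta)$ is copositive for some $r_0$ in $(n-4,n-3).$ We first move to an extremal pair $(\theta,r).$ Let $u(t)=(\cos t,\sin t)^T.$ For $g$ in $SL_2(\mathbb R),$ let $g\theta$ be the configuration formed by the arguments of the vectors $gu(\theta_j).$ It is determined up to a rotation by a multiple of $2\pi.$ Put
\[
\mathcal G=\big\{g\in SL_2(\mathbb R):\ (g\theta)_{j+n-2}-(g\theta)_j\ge\pi/2\ \text{ for all }j\big\}.
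\]
This set has three properties.

(a) {\it If $g\notin\mathcal G$ and $n-4<r<n-3,$ then $B_r(g\theta)$ is not copositive.} Indeed, some $n-1$ consecutive angles of $g\theta$ form a configuration $\eta$ in an interval of length less than $\pi/2.$ All the cosines of their differences are positive, so $B_r(\eta)$ is a principal submatrix of $B_r(g\theta)$ after shifts. It is not copositive, by Proposition \ref{propupper} for $n-1$ points.

(b) {\it If $g\in\mathcal G,$ then $B_{n-3}(g\theta)$ is not copositive.} This follows from Proposition \ref{propupper}, because $g\theta$ is unbalanced.

(c) {\it The set $\mathcal G$ is compact.} It is closed. Let $\|g_\nu\|\to\infty.$ Along a subsequence, $g_\nu/\|g_\nu\|$ tends to a matrix of rank one, which maps $u(t)$ to $\cos(t-\alpha)\,v$ for some $\alpha$ and some $v\ne0.$ The interval $(\alpha-\pi/2,\alpha+\pi/2)$ contains $\theta_j,\ldots,\theta_{j+n-2}$ for some $j.$ The angle between $g_\nu u(\theta_j)$ and $g_\nu u(\theta_{j+n-2})$ tends to zero along the subsequence, and so the $g_\nu$ cannot all lie in $\mathcal G.$

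By (a) and (c), the pairs $(g,r)$ in $\mathcal G\times[r_0,n-3]$ for which $B_r(g\theta)$ is copositive form a nonempty compact set. Choose one with $r$ as large as possible. By (b), $r<n-3.$ For this $r,$ no matrix $B_r(g'\theta)$ with $g'$ in $SL_2(\mathbb R)$ is strictly copositive. Otherwise $g'$ would lie in $\mathcal G$ by (a), and we could increase $r.$ We rename $g\theta$ as $\theta.$ Then $B=B_r(\theta)$ is copositive, and
\begin{equation}\label{eqnone}
B_r(g\theta)\text{ is not strictly copositive for any $g$ in }SL_2(\mathbb R).
\end{equation}

In particular, $q^TBq=0$ for some $q$ in $\Sigma.$ Any such $q$ minimises the form on the nonnegative orthant. Hence $(Bq)_j\ge0$ for all $j,$ with equality when $q_j>0.$ The principal submatrices of order $n-2$ are positive definite by Lemma \ref{lempd}, so at most one $q_j$ is zero. Suppose that one is; after shifts it is $q_n.$ Apply Lemma \ref{lemsign} to $\theta^{(n)}$ and the coefficients $(-1)^{n-1-j}q_j.$ It gives
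\[
(Bq)_n=-\sum_{j=1}^{n-1}(-1)^{n-1-j}q_jK_{r,n}(\theta_n-\theta_j)<0,
\]
which is impossible. So every zero of the form on $\Sigma$ has positive coordinates and lies in the kernel of $B.$ There is only one zero $q,$ since the line through two of them would meet the boundary of $\Sigma$ in a third.

Put $c_j=(-1)^jq_j.$ Then $M_{r,n}(\theta)c=0,$ and $Z(f)\le n+2$ by Proposition \ref{propzeros}$(iii).$ So the $\gamma_j$ are not all zero, and by \eqref{eqgamma} they take both signs. Consider the cyclic sequence of the nonzero $\gamma_j.$ Each change of sign in it either passes over a vanishing $\gamma_j,$ or yields a further zero of $f$ by \eqref{eqextra}. Hence there are exactly two changes of sign. We can therefore choose $V(t)=\pm\sin(t-\alpha)\sin(t-\beta)$ such that
\[
\sum_{j=1}^n\gamma_jV(\theta_j)>0.
\]
Every real quadratic form in $u$ equals $\det[u,Hu]$ for a real $2\times2$ matrix $H$ of trace zero. Choose $H$ with $\det[u(t),Hu(t)]=V(t),$ and let $B(s)=B_r(\e^{sH}\theta).$ At $s=0$ the $j$th angle moves with velocity $V(\theta_j).$ The function $B(s)$ is of class $C^1,$ and by \eqref{eqgamma}
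\[
q^TB'(0)q=2\sum_{j=1}^n\gamma_jV(\theta_j)>0.
\]
So there is an open neighbourhood $U$ of $q$ in $\Sigma$ such that $p^TB(s)p>p^TBp\ge0$ for all $p$ in $U$ and all small $s>0.$ On the compact set $\Sigma\setminus U$ the form is positive at $s=0,$ and hence for small $s.$ Thus $B(s)$ is strictly copositive for small $s>0,$ contrary to \eqref{eqnone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{lempd} and continuity, $M_{r,k}(\theta)$ is positive semidefinite for $r\ge n-2.$ By the Schur product theorem it is also positive semidefinite if
\begin{equation}\label{eqschur}
r\text{ is an integer, and either $r-k$ is even or $\theta$ is balanced.}
\end{equation}
Let $N$ be the one of $n-1$ and $n$ that has the parity of $k.$ We show that $M_{r,k}(\theta)$ is not positive semidefinite if $0<r\le N-2$ and \eqref{eqschur} fails. This proves $(ii),$ $(iii)$ and their signed versions. It also proves $(i),$ because for balanced $\theta$ the matrices $M_{r,0}(\theta)$ and $M_{r,1}(\theta)$ are congruent, and we may take $k=n.$

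As $r-k$ is not an even integer, there is an integer $p$ with the parity of $k$ such that $p-4<r<p-2.$ We have $3\le p\le N.$ Let $\eta$ consist of $p$ of the angles $\theta_j.$ If $r=p-3,$ then $p\ge4$ and $\theta$ is unbalanced, and by \eqref{eqexc} we can choose $\eta$ unbalanced. It suffices to show that $M_{r,p}(\eta)$ is not positive semidefinite. Propositions \ref{propupper} and \ref{proplower} give this unless $0<r<1$ and $p$ is $3$ or $4.$

Let $p=4$ and $0<r<1.$ Choose an integer $j$ with $1<jr<2.$ If $M_{r,4}(\eta)$ were positive semidefinite, its $j$th Hadamard power $M_{jr,4}(\eta)$ would be too, contrary to Proposition \ref{propupper}.

Let $p=3$ and $0<r<1,$ and let $a,b,c$ be the entries of $[\cos(\eta_i-\eta_j)]$ above the diagonal. If $abc>0,$ then shifts and a rotation bring all three angles into $(0,\pi/2),$ and \eqref{eqJ} applies. If $abc\le0,$ then
\[
\det M_{r,3}(\eta)=1-2|abc|^r-|a|^{2r}-|b|^{2r}-|c|^{2r}.
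\]
This is strictly increasing in $r$ and vanishes at $r=1.$ So it is negative for $r<1.$
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We write $[\xi_1,\ldots,\xi_p]\,h$ for the divided difference of a function $h$ at the points $\xi_1,\ldots,\xi_p.$

\begin{lem}\label{lemBU}
Let $m\ge2,$ and let $r_1,\ldots,r_{m-1}$ be distinct points of $(2m-2,2m-1).$ Then there are distinct nonzero real numbers $\xi_1,\ldots,\xi_{2m}$ such that the zeros of
\[
G(r)=[\xi_1,\ldots,\xi_{2m}]\,|s|^r
\]
in this interval are exactly $r_1,\ldots,r_{m-1}.$
\end{lem}

\begin{proof}
For $\delta$ in $\mathbb R^m$ with $\|\delta\|=1/4,$ take the $2m$ points $\pm j+\delta_j,$ $1\le j\le m,$ and let $G_\delta$ be the corresponding function. Replacing $\delta$ by $-\delta$ reflects this set of points in the origin. As $|s|^r$ is even and the divided difference has odd order, $G_{-\delta}=-G_\delta.$ By the Borsuk--Ulam theorem, there is a $\delta$ such that $G_\delta(r_i)=0$ for $1\le i\le m-1.$

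The function $G_\delta$ is a linear combination of the $2m$ exponentials $|\xi_j|^r$ with nonzero coefficients. If $\delta_j\ne0,$ then no other point has the modulus of $j+\delta_j.$ So $G_\delta$ is not identically zero, and by Rolle's theorem it has at most $2m-1$ real zeros. It vanishes at $0,2,\ldots,2m-2$ and at the $r_i,$ and hence nowhere else.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $r>n-3$ the proper principal minors of $|X|_\circ^{\circ r}$ are positive, by Lemma \ref{lempd}$(i).$ This gives $(i).$ Part $(ii)$ follows from Theorem \ref{thm1}$(i),$ Lemma \ref{lempd}$(ii)$ and continuity.

For $(iii),$ take the points $\xi_j$ of Lemma \ref{lemBU} and a small $h>0.$ Let $A$ be the Gram matrix of the $n$ vectors
\[
(1,h\xi_1),\ \ldots,\ (1,h\xi_{2m}),\ (0,1).
\]
These are pairwise independent. Rotating them so that none is vertical, we see that $A=DXD,$ where $D$ is real, diagonal and invertible, and $X$ has the form \eqref{eqX}. We have
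\[
|A|_\circ^{\circ r}=\begin{bmatrix}P&v\\v^T&1\end{bmatrix},\qquad
P=\big[(1+h^2\xi_i\xi_j)^r\big],\qquad v_j=|h\xi_j|^r.
\]
Let $L$ be the invertible matrix that maps the values of a function at the points $h\xi_j$ to its divided differences at $h\xi_1,\ldots,h\xi_{i+1},$ $0\le i\le n-2.$ As $h\to0,$ the entries of $LPL^T$ tend to the Taylor coefficients of $(1+st)^r.$ So $LPL^T$ tends to the diagonal matrix with entries $\binom ri,$ $0\le i\le n-2,$ and these are positive because $r>n-3.$ Also
\[
(Lv)_i=h^{r-i}\,[\xi_1,\ldots,\xi_{i+1}]\,|s|^r.
\]
This tends to zero for $i\le n-3,$ and it equals $h^{r-n+2}G(r)$ for $i=n-2.$ The limits are uniform for $r$ in compact subsets of $(n-3,n-2).$

It follows that the Schur complement $1-(Lv)^T(LPL^T)^{-1}Lv$ tends to $1$ at each $r_i,$ and to $-\infty$ uniformly on $R.$ So for small $h$ the matrix $|X|_\circ^{\circ r}$ is positive definite at each $r_i,$ and is not positive semidefinite at any point of $R.$

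For the last assertion, let $R$ consist of points $s_i$ with $r_1<s_1<\cdots<r_{m-1}<s_{m-1}.$ Then $S(X)$ has a separate component around each $r_i.$ By $(ii)$ it has another to the right of $s_{m-1}.$
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Let $\mathbb D$ be the open unit disc, and let $\iota=\sqrt{-1}.$ In the next proof the argument principle turns complex zeros into real ones, to which Rolle's theorem applies. This way of counting is in the spirit of Voorhoeve \cite{v} and of Khovanskii and Yakovenko \cite{ky}.

\begin{prop}\label{propdisc}
Let $n\ge3$ and $n-3<r<n-2.$ Let $w_1,\ldots,w_n$ be distinct points of the unit circle, and let $c_1,\ldots,c_n$ be complex numbers, not all zero. Then
\[
\Phi(z)=\sum_{j=1}^nc_j(1+zw_j)^r
\]
has at most $n-1$ zeros in $\mathbb D,$ counted with multiplicity.
\end{prop}

\begin{proof}
The Taylor coefficients $\binom rp\sum_jc_jw_j^p$ of $\Phi$ are not all zero. Suppose that $\Phi$ has at least $n$ zeros in $\mathbb D.$ By Rouch\'e's theorem this persists under small changes of the $c_j.$ So we may assume that $c_1\ne0$ and that $\Phi(-\bar w_j)\ne0$ for all $j.$ On the rest of the circle the function $\Phi(z)/(1+zw_1)^r$ is smooth, and its values form a set of area zero. After a further small change of $c_1,$ therefore, $\Phi$ has no zero on the circle.

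Write $w_j=\e^{-2\iota\theta_j}.$ For real $\rho$ define
\[
C_\rho(t)=\e^{-\iota\pi\rho\nu}|\cos t|^\rho\qquad\text{for }|t-\nu\pi|<\pi/2,\quad\nu\in\mathbb Z,
\]
extended by continuity when $\rho>0.$ Then $C_\rho(t)=2^{-\rho}\e^{-\iota\rho t}(1+\e^{2\iota t})^\rho,$ and so
\[
f(t):=\e^{-\iota rt}\,\Phi(\e^{2\iota t})=\sum_{j=1}^nb_jC_r(t-\theta_j),\qquad b_1\ne0.
\]
Multiplying $\Phi$ by a constant, we can arrange that $\re(b_1\e^{-\iota\pi r\nu})\ne0$ for every integer $\nu.$ By the argument principle, the argument of $f$ increases by at least $(2n-r)\pi$ over each interval of length $\pi.$ Hence for every positive integer $N,$ the function $\re f$ has at least $(2n-r)N-1$ zeros in $[0,N\pi].$

We have $C_\rho=\cos t\cdot C_{\rho-1}$ and $C_\rho'=-\rho\sin t\cdot C_{\rho-1}.$ Define $T_lf$ by \eqref{eqT}, with $C_{r-1}$ in place of $K_{r-1,k-1}.$ Between consecutive zeros of $\cos(t-\theta_l)$ we get
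\[
\frac d{dt}\,\frac{\re f(t)}{|\cos(t-\theta_l)|^r}=\pm\frac{\re T_lf(t)}{|\cos(t-\theta_l)|^{r+1}},
\]
and at these zeros $T_lf=\pm rf.$ So the proof of Lemma \ref{lemrolle} applies to the real parts on each translate of $J$ by a multiple of $\pi.$ Removing one term thus loses at most $N+1$ points of $[0,N\pi].$ We remove the terms $3,\ldots,n,$ and arrive at
\[
g(t)=b_1'C_\rho(t-\theta_1)+b_2'C_\rho(t-\theta_2),\qquad\rho=r-n+2\in(-1,0),
\]
where $b_1'$ is a nonzero real multiple of $b_1.$ At least $(n+2-r)N-(n-1)$ points of $[0,N\pi]$ are zeros of $\re g$ or knots of $g.$

There are at most $2N+2$ knots. Between consecutive knots, $\re g$ is a real linear combination of $|\cos(t-\theta_1)|^\rho$ and $|\cos(t-\theta_2)|^\rho$ in which the first coefficient is nonzero. The quotient of these functions is strictly monotone there, so $\re g$ has at most one zero. Consequently
\[
(n+2-r)N-(n-1)\le4N+5.
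\]
Since $r<n-2,$ this is false for large $N.$
\end{proof}

\begin{prop}\label{propdet}
Let $n\ge3$ and $n-3<r<n-2,$ and let $z_1,\ldots,z_n$ be distinct points of $\mathbb D.$ Then $[(1+z_iw_j)^r]$ is nonsingular for all distinct $w_1,\ldots,w_n$ in the closed unit disc, and $\det[(1+z_i\bar z_j)^r]<0.$
\end{prop}

\begin{proof}
Let $F(z,w)$ be the $n\times n$ determinant whose $(i,j)$ entry is the divided difference of $(1+st)^r$ at $z_1,\ldots,z_i$ in $s$ and at $w_1,\ldots,w_j$ in $t.$ Repeated points are allowed here, and $F$ is holomorphic on the set where $\max|z_i|\cdot\max|w_j|<1.$ Row and column operations give
\begin{equation}\label{eqF}
\det\big[(1+z_iw_j)^r\big]=F(z,w)\prod_{i<j}(z_j-z_i)(w_j-w_i).
\end{equation}
At $z=0$ the matrix defining $F$ is triangular, and
\begin{equation}\label{eqF0}
F(0,w)=\prod_{p=0}^{n-1}\binom rp<0,
\end{equation}
since only the last factor is negative.

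Let $z\in\mathbb D^n,$ and suppose first that the $w_j$ are distinct points of the circle. If $F(z,w)=0,$ then some nontrivial combination $\Phi$ vanishes at $z_1,\ldots,z_n,$ with multiplicities. Proposition \ref{propdisc} excludes this. By \eqref{eqF0} and Hurwitz's theorem, applied to $\lambda\mapsto F(\lambda z,w),$ we also have $F(z,w)\ne0$ when points $w_j$ of the circle are repeated.

We now let the $w_j$ enter the disc one at a time. Assume that $F(z,w)\ne0$ whenever $z\in\mathbb D^n,$ the points $w_1,\ldots,w_{l-1}$ lie in the closed disc, and $w_l,\ldots,w_n$ lie on the circle. By the argument principle, the number of zeros of $w_l\mapsto F(\lambda z,w)$ in $\mathbb D$ is the same for all $\lambda$ in $[0,1].$ By \eqref{eqF0} this number is zero. So the assumption holds with $l+1$ in place of $l.$ Thus $F$ has no zero in $\mathbb D^n\times\overline{\mathbb D}{}^{\,n},$ which proves the first assertion.

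The function $F(\lambda z,\lambda\bar z)$ is real and nonzero for $0\le\lambda\le1,$ and it is negative at $\lambda=0.$ So $F(z,\bar z)<0,$ and the second assertion follows from \eqref{eqF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
For $z,w$ in $\Omega,$ the number $1+z\bar w$ is never negative. If $0\in\Omega,$ this holds because $sz\in\Omega$ for $0\le s\le1,$ so that $1+sz\bar w\ne0.$ If $0\notin\Omega,$ it holds because $\Omega$ lies in an open half-plane bounded by a line through $0.$ So the principal logarithm of $1+z\bar w$ is continuous on $\Omega\times\Omega.$

On the Riemann sphere, $\Omega$ is an open cap that contains no pair of antipodal points. For $a$ in $\Omega,$ the rotation $\zeta(z)=(z-a)/(1+\bar az)$ maps $\Omega$ onto a disc or half-plane of the same kind, and
\[
1+z\bar w=\ell(z)\,\overline{\ell(w)}\,\big(1+\zeta(z)\overline{\zeta(w)}\big),\qquad
\ell(z)=\frac{1+\bar az}{\sqrt{1+|a|^2}}.
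\]
Choose a branch of $\log\ell$ on $\Omega.$ Two continuous logarithms of $1+z\bar w$ that are real for $z=w$ must coincide. Hence replacing the points $z_j$ by $\zeta(z_j)$ changes the matrix $[(1+z_i\bar z_j)^r]$ by a diagonal congruence.

For integral $r$ the matrix is positive semidefinite by the Schur product theorem. For $r>n-2$ we use the induction of \cite{fh} once more. The case $n=2$ follows from the Cauchy--Schwarz inequality. For $n\ge3$ take $a=z_n,$ so that we may assume $z_n=0.$ The Schur complement of the last diagonal entry is then
\[
r\int_0^1\big[\,z_i\bar z_j\,(1+sz_i\bar z_j)^{r-1}\big]_{i,j<n}\,ds.
\]
It is positive semidefinite by induction, since the points $\sqrt s\,z_j$ lie in $\Omega.$

Finally, suppose that $r<n-2$ is not an integer. Taking for $a$ the spherical centre of $\Omega,$ we may assume that $\Omega\subset\mathbb D.$ Let $p=\lfloor r\rfloor+3.$ Then $p\le n,$ and by Proposition \ref{propdet} every principal minor of order $p$ is negative.
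\end{proof}

\begin{rem}\label{remsharp}
Suppose that an open set contains points $z,w$ with $1+z\bar w=0.$ Then it also contains points $a,b$ with $1+a\bar b<0.$ Let $r>0$ be any number that is not an integer, and form $[(1+z_i\bar z_j)^r]$ from the three points $a,$ $b\e^{\iota\varepsilon},$ $b\e^{-\iota\varepsilon}.$ As $\varepsilon$ decreases to $0,$ this matrix tends to a Hermitian matrix $H$ with $h_{22}=h_{23}=h_{33}$ and $h_{12}\ne h_{13}.$ For $v=(0,1,-1)^T$ we have $v^*Hv=0$ and $Hv\ne0.$ So $H$ is not positive semidefinite, and neither is the original matrix for small $\varepsilon.$ Thus the condition on $\Omega$ in Theorem \ref{thm3} cannot be relaxed when $n\ge3.$
\end{rem}

\end{document}
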